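\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\mathrm e}
\newcommand{\U}{\mathrm U_\tau}
\newcommand{\rL}{\mathrm L}
\newcommand{\rH}{\mathrm H}
\newcommand{\Lop}{\mathcal L}
\newcommand{\CL}{C^{\mathrm{Lions}}_\tau}
\newcommand{\Ht}{\mathscr H_\tau}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short proof of kinetic Fokker--Planck decay rates]
{How short can the proof of explicit decay rates for kinetic Fokker--Planck equations be?}
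\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brigati and Stoltz on the exponential decay of time averages for kinetic Fokker--Planck equations, and of the weighted Lions inequality behind it. The averaging lemma follows from one test function, affine in the momentum. The Lions inequality follows from two first order differential equations in time, without solving a divergence equation. For momenta in~$\R^d$, the rate depends on the kinetic energy only through its Poincar\'e constant.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a self-contained proof of the main result of Brigati and Stoltz \cite[Theorem~4]{BS}, on the relaxation of kinetic Fokker--Planck equations with general potential and kinetic energies. That result takes a Lions inequality as a hypothesis, and much of the work in~\cite{BS} goes into establishing this inequality \cite[Theorem~10]{BS}. We prove both statements.

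\subsubsection*{Main convergence result}
Let each of the position space~$\X$ and the momentum space~$\V$ be either~$\R^d$ or a flat $d$-dimensional torus. The energies $\phi:\X\to\R$ and $\psi:\V\to\R$ are smooth, and such that
\[
\mu(dx)=\e^{-\phi(x)}\,dx,\qquad \gamma(dv)=\e^{-\psi(v)}\,dv,\qquad \Theta=\mu\otimes\gamma
\]
are probability measures. The adjoints of the gradients in~$\rL^2(\Theta)$ act on vector fields as $\nabla_x^\star=-\mathrm{div}_x+\nabla\phi\,\cdot$ and $\nabla_v^\star=-\mathrm{div}_v+\nabla\psi\,\cdot$. Given a friction $\xi>0$, the equation is
\begin{equation}\label{VOU}\tag{VOU}
\partial_t h+Th=-\xi\,\nabla_v^\star\nabla_v h,\qquad T=\nabla\psi\cdot\nabla_x-\nabla\phi\cdot\nabla_v,
\end{equation}
with an initial condition $h_0\in\rL^2_0(\Theta)$; the subscript~$0$ denotes functions with zero mean. Relaxation is measured, for a fixed $\tau>0$, by
\[
\Ht(t)=\int_t^{t+\tau}\|h(s)\|^2_{\rL^2(\Theta)}\,ds .
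\]
The following is a typical consequence of the precise statements in Section~\ref{sec:main}.

\begin{theorem}[Informal statement]
Let $\V=\R^d$. Suppose that $\mu$ and~$\gamma$ satisfy Poincar\'e inequalities, and that $|\nabla^2\phi|/(1+|\nabla\phi|)$ is bounded. Then, for every $\tau>0$, we have $\Ht(t)\leq\e^{-2\lambda t}\Ht(0)$ with an explicit $\lambda>0$ of order $\min(\xi,\xi^{-1})$.
\end{theorem}

\subsubsection*{Relationship to earlier works}
Hypocoercive estimates are classically obtained by modifying the $\rH^1$ norm~\cite{Villani} or the $\rL^2$ norm~\cite{Herau,DMS}; see~\cite{ST} for non-quadratic kinetic energies. A short recent version of the $\rL^2$ method, due to Fan, Li and Lu~\cite{FLL}, gives sharp rates for Gaussian momenta when $\nabla^2\phi$ is bounded below. Such bounds carry a prefactor larger than~$1$. They do not imply the estimate on~$\Ht$ for all~$\tau$, which forces a strict contraction over arbitrarily short times.

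Time averages are handled by the scheme of Albritton, Armstrong, Mourrat and Novack~\cite{AAMN}, made quantitative in~\cite{CLW,Brigati,BS}. It combines an averaging lemma, a space-time Lions inequality and Gronwall's lemma. The long step is the Lions inequality, which is deduced from an exact solution of the divergence equation $-\partial_tz+\nabla_x^\star Z=f$ with Dirichlet conditions in time. In~\cite{CLW,BS}, the source is split into its space-time harmonic part and the orthogonal complement. The complement is treated by a Neumann problem, and the harmonic part by an explicit ansatz. In~\cite{EL2}, the harmonic part is further split by frequency and parity; see~\cite{EGHLM,Dubail} for variants, and~\cite{Lehec} for a variational and spectral construction.

\subsubsection*{Contributions of this note}
We keep the scheme of~\cite{AAMN,BS} and replace the proofs of its two ingredients.
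\begin{enumerate}
\item \emph{The divergence equation need not be solved.} With $L=(\nabla_x^\star\nabla_x)^{1/2}$, we invert $\partial_t+L$ forward in time and $-\partial_t+L$ backward in time, and glue the results with the weights $1-t/\tau$ and~$t/\tau$. The resulting field has divergence $f-Rf$, where $R$ has kernel~$\tau^{-1}\e^{-|t-s|L}$ and is a strict contraction. This is enough. No Neumann problem, harmonic projection or distinction between low and high modes is needed.
\item \emph{The momentum itself is a good test function}, whatever~$\psi$ is. When $\V=\R^d$, testing against~$v$ instead of~$\nabla\psi$ proves the averaging lemma in a few lines. The constant depends only on the Poincar\'e constant of~$\gamma$, so the separate study of the dimension in \cite[Section~7]{BS} is no longer required.
\end{enumerate}
Several ingredients are borrowed. Gluing one-sided inverses is the classical idea of a parametrix, and the semigroup~$\e^{-tL}$ is used in~\cite{CLW,BS} to describe harmonic functions. For Gaussian momenta, where $v=\nabla\psi$, our test function is that of~\cite{CLW,EL1}. On a momentum torus, $v$ is not available; there we use the choice of~\cite{BS}, and only condense their computation.

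\subsubsection*{Outline of the paper}
Section~\ref{sec:main} contains the statements, and Section~\ref{sec:prelim} some preliminaries. The decay estimate is proved in Section~\ref{sec:decay}, and the Lions inequality in Section~\ref{sec:lions}.

\section{Main results}\label{sec:main}

\subsection{Structural assumptions}
Let $\U$ be the uniform probability measure on~$(0,\tau)$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $\rL^2(\U\otimes\Theta)$, and $\|\cdot\|_\nu$ for the norm of~$\rL^2(\nu)$ when $\nu=\mu,\gamma,\Theta$. Matrices carry the Frobenius norm. With $\D=C_c^\infty((0,\tau)\times\X)$, set, for functions of~$(t,x)$,
\[
\|F\|_{\rH^1}^2=\|F\|^2+\|\partial_tF\|^2+\|\nabla_xF\|^2,\qquad
\|\nabla_{t,x}g\|_{\rH^{-1}}=\sup_{0\neq(z,Z)\in\D\times\D^d}\frac{\langle g,-\partial_tz+\nabla_x^\star Z\rangle}{\|(z,Z)\|_{\rH^1}} .
\]
This is the dual norm used in~\cite{BS}, since $\D$ is dense in the space of $\rH^1$ functions vanishing at $t=0$ and $t=\tau$.

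\begin{assumption}\label{ass:lions}
There is a constant $\CL$ such that $\|g\|^2\leq\CL\|\nabla_{t,x}g\|^2_{\rH^{-1}}$ for all $g\in\rL^2_0(\U\otimes\mu)$.
\end{assumption}

\begin{assumption}\label{ass:poincare}
There is $c_\psi>0$ such that $c_\psi\|g\|_\gamma^2\leq\|\nabla_vg\|_\gamma^2$ for all $g\in\rH^1(\gamma)\cap\rL^2_0(\gamma)$.
\end{assumption}

The last assumption is needed only when~$\V$ is a torus, or to recover the precise constant of~\cite{BS}.

\begin{assumption}\label{ass:moments}
We have $\nabla\psi\in\rL^4(\gamma)$ and $\nabla^2\psi\in\rL^2(\gamma)$, the matrix $\mathscr M=\int\nabla\psi\otimes\nabla\psi\,d\gamma$ is invertible, and there is $L_\phi$ such that $\|z\nabla\phi\|_\mu\leq L_\phi\|z\|_{\rH^1(\mu)}$ for all $z\in\rH^1(\mu)$.
\end{assumption}

\subsection{An averaging lemma}
Denote the momentum average by $\Pi h=\int h\,d\gamma$, and the largest eigenvalue of a symmetric matrix by~$\rho(\cdot)$.

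\begin{lemma}\label{lem:avg}
Let Assumption~\ref{ass:poincare} hold. Then every solution of~\eqref{VOU} satisfies
\[
\|\nabla_{t,x}\Pi h\|_{\rH^{-1}}^2\leq K\left(c_\psi^{-1}+\xi^2\right)\|\nabla_vh\|^2
\]
in each of the following two cases:
\begin{itemize}
\item[(a)] $\V=\R^d$ and $K=1+c_\psi+c_\psi^{-1}$;
\item[(b)] Assumption~\ref{ass:moments} holds and $K=A^2+B^2$, where, with $G=\mathscr M^{-1}\nabla\psi$,
\[
B=\|\nabla G\|_\gamma,\qquad A=\|G\|_\gamma+\sqrt{\rho(\mathscr M)}+\|G\otimes\nabla\psi\|_\gamma+L_\phi B .
\]
\end{itemize}
\end{lemma}

\subsection{Exponential convergence rates}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:lions} and~\ref{ass:poincare} hold. In either case of Lemma~\ref{lem:avg}, set
\[
\lambda=\frac1{1+\CL K}\left(\frac1{\xi c_\psi}+\xi\right)^{-1}.
\]
Then every solution of~\eqref{VOU} with $h_0\in\rL^2_0(\Theta)$ satisfies, for all $t\geq0$,
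\[
\Ht(t)\leq\e^{-2\lambda t}\,\Ht(0),\qquad \|h(t)\|_\Theta\leq\e^{-\lambda(t-\tau)}\|h_0\|_\Theta .
\]
\end{theorem}

Case~(b) contains \cite[Theorem~4 and Corollary~5]{BS}, including the value of the rate. Indeed, Assumptions~\ref{ass:lions}--\ref{ass:moments} are among the hypotheses made there. The rate in~\cite{BS} is given by the same formula with~$K$ replaced by $K_{\mathrm{avg}}=2\max(\mathscr C_1,\mathscr C_2)^2$, where, in our notation,
\[
\mathscr C_1=1+\rho(\mathscr M^{-1})\|\nabla\psi\|_{\rH^1(\gamma)}\geq B,\qquad
\mathscr C_2=1+A+\rho(\mathscr M^{-1})\|\nabla\psi\|_\gamma-\|G\|_\gamma\geq A .
\]
Hence $K\leq K_{\mathrm{avg}}$.

\subsection{The weighted Lions inequality}

\begin{theorem}\label{thm:lions}
Suppose that there are $c_\phi>0$ and $c'_\phi\geq0$ such that
\begin{gather}
\forall g\in\rH^1(\mu)\cap\rL^2_0(\mu),\qquad c_\phi\|g\|_\mu^2\leq\|\nabla_xg\|_\mu^2,\label{eq:poimu}\\
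|\nabla^2\phi|\leq c'_\phi\left(d+|\nabla\phi|^2\right)^{1/2},\label{eq:hess}
\end{gather}
and let $\kappa=4(c'_\phi)^2+2c'_\phi(1+c'_\phi)\sqrt d$. Then Assumption~\ref{ass:lions} holds for every $\tau>0$, with
\begin{equation}\label{eq:CL}
\CL=\left(1+\frac4{\tau\sqrt{c_\phi}}\right)^2\left(4+\frac{2(1+\kappa)\tau^2}{\pi^2}\right).
\end{equation}
The same formula is valid if~\eqref{eq:hess} is replaced by $\nabla^2\phi\geq-\kappa\,\mathrm{Id}$ for some $\kappa\geq0$.
\end{theorem}

\subsection{Dependence on the parameters}
Expanding~\eqref{eq:CL} gives
\[
\CL\leq C_\phi\left(\tau^{-2}+(1+\tau^2)\sqrt d\right),
\]
where $C_\phi$ depends only on $c_\phi$ and~$c'_\phi$. This is \cite[Theorem~10]{BS}, without the additional bound on~$\Delta\phi$ assumed there. The choice $\tau=4/\sqrt{c_\phi}$ yields $\CL\leq16+13(1+\kappa)/c_\phi$. For $\V=\R^d$, it follows that
\[
\lambda\geq c\,\frac{c_\phi}{c_\phi+\sqrt d}\,\min(\xi,\xi^{-1}),
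\]
where $c>0$ depends only on $c_\psi$ and~$c'_\phi$. In~\cite{BS}, this dependence on the dimension is obtained for kinetic energies $\psi(v)=\sum_iq(v_i)$ with $\int q^{(4)}\e^{-q}=0$. Neither restriction is needed here.

\section{Notation and preliminary results}\label{sec:prelim}

\subsubsection*{Solutions}
We use the usual energy solutions, as in \cite[Section~3]{BS}. These are distributional solutions $h\in C([0,\infty);\rL^2(\Theta))$, with $\nabla_vh\in\rL^2(0,\infty;\rL^2(\Theta))$, which satisfy the identity obtained by multiplying~\eqref{VOU} by~$h$:
\begin{equation}\label{eq:energy}
\forall\,0\leq s\leq t,\qquad\|h(t)\|_\Theta^2-\|h(s)\|_\Theta^2=-2\xi\int_s^t\|\nabla_vh(r)\|_\Theta^2\,dr .
\end{equation}
Since $T=\nabla_v^\star\nabla_x-\nabla_x^\star\nabla_v$, the weak form of~\eqref{VOU} reads
\begin{equation}\label{eq:weak}
\langle h,-\partial_tw+\nabla_x^\star\nabla_vw\rangle=\langle\nabla_vh,\nabla_xw-\xi\nabla_vw\rangle .
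\end{equation}
It holds for all finite sums of products $w=z(t,x)g(v)$ with $z\in\D$ and $g\in\rH^1(\gamma)$, because both sides are continuous in~$g$ and $C_c^\infty(\V)$ is dense in~$\rH^1(\gamma)$. Taking for~$w$ a function of~$t$, multiplied when $\X=\R^d$ by a cutoff $\chi(x/n)$ with $n\to\infty$, shows that $h(t)$ keeps zero mean.

\subsubsection*{The spatial operator}
For smooth~$\phi$, the operator $\Lop=\nabla_x^\star\nabla_x$ is essentially self-adjoint on $C_c^\infty(\X)\subset\rL^2(\mu)$; see \cite[Section~3.2]{BGL}. We keep the symbol~$\Lop$ for its closure and set $L=\Lop^{1/2}$, so that $\|Lu\|_\mu=\|\nabla_xu\|_\mu$. Under~\eqref{eq:poimu}, we have $L\geq\sqrt{c_\phi}$ on~$\rL^2_0(\mu)$. We let $L^{-1}$ be the inverse on this space, extended by~$0$ on constants.

The next estimate is of a familiar type \cite{Villani,CLW,BFLS}. We follow the usual argument, but normalise the vector field~$\nabla\phi$, which removes the condition on~$\Delta\phi$.

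\begin{lemma}\label{lem:hess}
Under either Hessian condition of Theorem~\ref{thm:lions}, every $u\in D(\Lop)$ satisfies
\[
\|\nabla^2u\|_\mu^2\leq2\|\Lop u\|_\mu^2+\kappa\|\nabla u\|_\mu^2 .
\]
\end{lemma}

\begin{proof}
It suffices to consider $u\in C_c^\infty(\X)$. Integrating $\nabla\Lop u=\Lop\nabla u+\nabla^2\phi\,\nabla u$ against~$\nabla u$ gives Bochner's formula
\[
\|\nabla^2u\|_\mu^2=\|\Lop u\|_\mu^2-\int\nabla u\cdot\nabla^2\phi\,\nabla u\,d\mu ,
\]
which settles the case $\nabla^2\phi\geq-\kappa\,\mathrm{Id}$. Under~\eqref{eq:hess}, let $W=(d+|\nabla\phi|^2)^{1/2}$ and $Y=\nabla\phi/W$. Then $|Y|\leq1$ and
\[
Y\cdot\nabla\phi=W-\frac dW\geq W-\sqrt d,\qquad
\mathrm{div}\,Y=\frac{\nabla^2\phi:(\mathrm{Id}-Y\otimes Y)}W\leq c'_\phi\sqrt d .
\]
Thus $|\nabla^2\phi|\leq c'_\phi W\leq c'_\phi\nabla_x^\star Y+c'_\phi(1+c'_\phi)\sqrt d$. Inserting this in Bochner's formula and integrating by parts,
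\[
\|\nabla^2u\|_\mu^2\leq\|\Lop u\|_\mu^2+2c'_\phi\|\nabla u\|_\mu\|\nabla^2u\|_\mu+c'_\phi(1+c'_\phi)\sqrt d\,\|\nabla u\|_\mu^2 .
\]
The middle term is at most $\frac12\|\nabla^2u\|_\mu^2+2(c'_\phi)^2\|\nabla u\|_\mu^2$, and the result follows.
\end{proof}

\section{Averaging and exponential decay rates}\label{sec:decay}

\subsection{Proof of Lemma~\ref{lem:avg}}
Fix $(z,Z)\in\D\times\D^d$. In both cases we take $w=z+G(v)\cdot Z$ in~\eqref{eq:weak}, for a suitable $G$ with zero mean, and we use $\|h-\Pi h\|\leq c_\psi^{-1/2}\|\nabla_vh\|$.

\subsubsection*{Case (a)}
Assumption~\ref{ass:poincare}, applied to truncations of the coordinates, and Fatou's lemma show that $\gamma$ has finite variance. Let $G(v)=v-\int v\,d\gamma$. The same assumption gives $\|G\cdot a\|_\gamma\leq c_\psi^{-1/2}|a|$ for all $a\in\R^d$. Since $\nabla_vw=Z$, identity~\eqref{eq:weak} becomes
\begin{equation}\label{eq:key}
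\begin{aligned}
\langle\Pi h,-\partial_tz+\nabla_x^\star Z\rangle
&=\langle h-\Pi h,G\cdot\partial_tZ\rangle+\langle\nabla_vh,\nabla_xz+\nabla_x(G\cdot Z)-\xi Z\rangle\\
&\leq\|\nabla_vh\|\left(c_\psi^{-1}\|\partial_tZ\|+\|\nabla_xz\|+c_\psi^{-1/2}\|\nabla_xZ\|+\xi\|Z\|\right).
\end{aligned}
\end{equation}
The Cauchy--Schwarz inequality concludes, as $c_\psi^{-2}+1+c_\psi^{-1}+\xi^2\leq K(c_\psi^{-1}+\xi^2)$.

\subsubsection*{Case (b)}
Let $G=\mathscr M^{-1}\nabla\psi$. Integration by parts gives $\int G\,d\gamma=0$ and $\int\nabla G\,d\gamma=\int G\otimes\nabla\psi\,d\gamma=\mathrm{Id}$. Hence the square integrable function
\[
Tw=\nabla\psi\cdot\nabla_xz+\sum_{i=1}^d\left(G_i\,\nabla\psi\cdot\nabla_xZ_i-Z_i\,\nabla\phi\cdot\nabla G_i\right)
\]
satisfies $\Pi Tw=-\nabla_x^\star Z$. Write~\eqref{eq:weak} as $\langle h,\partial_tw+Tw\rangle=\xi\langle\nabla_vh,\nabla_vw\rangle$ and split~$h$ into $\Pi h$ and $h-\Pi h$. This gives
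\begin{equation}\label{eq:keyb}
\begin{aligned}
\langle\Pi h,-\partial_tz+\nabla_x^\star Z\rangle
&=\langle h-\Pi h,G\cdot\partial_tZ+Tw\rangle-\xi\langle\nabla_vh,\nabla_vw\rangle\\
&\leq\big(A\|h-\Pi h\|+B\xi\|\nabla_vh\|\big)\,\|(z,Z)\|_{\rH^1},
\end{aligned}
\end{equation}
where the four terms of~$A$ bound, in order, $G\cdot\partial_tZ$ and the three terms of~$Tw$. We conclude again by the Cauchy--Schwarz inequality.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proofmain}
As $\Pi h$ has zero mean, Assumptions~\ref{ass:lions} and~\ref{ass:poincare} and Lemma~\ref{lem:avg} give
\[
\|h\|^2=\|h-\Pi h\|^2+\|\Pi h\|^2\leq\left(1+\CL K\right)\left(c_\psi^{-1}+\xi^2\right)\|\nabla_vh\|^2=\frac\xi\lambda\|\nabla_vh\|^2 .
\]
Apply this to the solution $h(t+\cdot)$. By~\eqref{eq:energy},
\[
\Ht'(t)=\|h(t+\tau)\|_\Theta^2-\|h(t)\|_\Theta^2=-2\xi\int_t^{t+\tau}\|\nabla_vh(s)\|_\Theta^2\,ds\leq-2\lambda\,\Ht(t),
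\]
which proves the first estimate. Since $\|h(t)\|_\Theta$ is nonincreasing, the second one is trivial for $t\leq\tau$. For $t\geq\tau$, it follows from $\tau\|h(t)\|_\Theta^2\leq\Ht(t-\tau)$ and $\Ht(0)\leq\tau\|h_0\|_\Theta^2$.\qed

\begin{remark}
Estimate~\eqref{eq:keyb} does not use Assumption~\ref{ass:poincare}. With Assumption~\ref{ass:lions}, it yields
\[
\|h\|^2\leq\left(1+\CL K\right)\left(\|h-\Pi h\|^2+\xi^2\|\nabla_vh\|^2\right).
\]
This is the inequality from which algebraic rates for heavy-tailed~$\gamma$ are deduced in \cite[Section~5]{BS}. We have nothing to add to that deduction.
\end{remark}

\section{Proof of the weighted Lions inequality}\label{sec:lions}

Let $g\in\rL^2_0(\U\otimes\mu)$ with $\|\nabla_{t,x}g\|_{\rH^{-1}}<\infty$. Fix $n\geq1$ and set $f=\mathbf 1_{[0,n]}(L)g$, which also has zero mean. The functions of time built from~$f$ below take values in the range of this spectral projector. There $L$ is bounded, so no question of domain arises.

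\subsubsection*{The test field}
Set $\theta(t)=t/\tau$ and
\[
p(t)=\int_0^t\e^{-(t-s)L}f(s)\,ds,\qquad q(t)=\int_t^\tau\e^{-(s-t)L}f(s)\,ds,\qquad P=(1-\theta)p,\qquad Q=\theta q .
\]
Both $P$ and~$Q$ vanish at $t=0$ and $t=\tau$. Since $(\partial_t+L)p=f=(-\partial_t+L)q$,
\begin{equation}\label{eq:PQ}
(\partial_t+L)P=(1-\theta)f-\frac p\tau,\qquad(-\partial_t+L)Q=\theta f-\frac q\tau .
\end{equation}
Define $z=Q-P$, $b=Q+P$ and $Z=\nabla_xL^{-1}b$. Then $\nabla_x^\star Z=Lb$, and the sum of the two equations~\eqref{eq:PQ} is
\begin{equation}\label{eq:div}
-\partial_tz+\nabla_x^\star Z=f-Rf,\qquad Rf(t)=\frac1\tau\int_0^\tau\e^{-|t-s|L}f(s)\,ds .
\end{equation}

\subsubsection*{Size of the field}
The boundary values of~$Q$ give $\langle\partial_tQ,LQ\rangle=0$. Moreover, since $L\geq0$, $\theta(0)=0$ and $q(\tau)=0$, we have $2\langle\theta f,q\rangle\geq-2\langle\theta\,\partial_tq,q\rangle=\|q\|^2/\tau$. Therefore, by~\eqref{eq:PQ},
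\[
\|\partial_tQ\|^2+\|LQ\|^2=\left\|\theta f-\frac q\tau\right\|^2\leq\|\theta f\|^2 .
\]
Reversing time, $\|\partial_tP\|^2+\|LP\|^2\leq\|(1-\theta)f\|^2$. The parallelogram identity then gives
\begin{equation}\label{eq:zb}
\|\partial_tz\|^2+\|Lz\|^2+\|\partial_tb\|^2+\|Lb\|^2\leq2\|f\|^2 .
\end{equation}
By the definition of~$Z$ and Lemma~\ref{lem:hess},
\begin{equation}\label{eq:Z}
\|Z\|\leq\|b\|,\qquad\|\partial_tZ\|\leq\|\partial_tb\|,\qquad\|\nabla_xZ\|^2\leq2\|Lb\|^2+\kappa\|b\|^2 .
\end{equation}
Finally, $\|z\|\leq\frac\tau\pi\|\partial_tz\|$ and $\|b\|\leq\frac\tau\pi\|\partial_tb\|$ by Wirtinger's inequality. Altogether,
\begin{equation}\label{eq:size}
\|(z,Z)\|_{\rH^1}\leq N\|f\|,\qquad N^2=4+\frac{2(1+\kappa)\tau^2}{\pi^2}.
\end{equation}

\subsubsection*{The remainder is a strict contraction}
Write $f=f_0+f_1$ with $f_0(t)=\int f(t)\,d\mu$. As $L$ vanishes on constants, $Rf_0=\int f_0\,d\U=0$. As $f_1(s)\in\rL^2_0(\mu)$,
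\[
\|Rf(t)\|_\mu\leq\frac1\tau\int_0^\tau\e^{-\sqrt{c_\phi}\,|t-s|}\,\|f_1(s)\|_\mu\,ds .
\]
The $\rL^2$ operator norm of a symmetric nonnegative kernel is at most its largest row integral (Schur's test). Here the largest one occurs at $t=\tau/2$ and equals $(1-\e^{-y})/y$, with $y=\tau\sqrt{c_\phi}/2$. This is at most $2/(2+y)$, because $\tanh(y/2)\leq y/2$. Hence
\begin{equation}\label{eq:gap}
\langle f,f-Rf\rangle\geq\delta\|f\|^2,\qquad\delta=\frac y{2+y}=\left(1+\frac4{\tau\sqrt{c_\phi}}\right)^{-1}.
\end{equation}

\subsubsection*{Conclusion of the proof}
The functions $z$ and $u=L^{-1}b$ belong to $\rH^1_0(0,\tau;D(\Lop))$. The set~$\D$ is dense in this space, since $C_c^\infty(\X)$ is a core for~$\Lop$. By Lemma~\ref{lem:hess}, convergence of $(z,u)$ in this space implies convergence of $(z,\nabla_xu)$ in~$\rH^1$ and of $-\partial_tz+\Lop u$ in~$\rL^2$. So $(z,Z)$ may be used in the definition of the $\rH^{-1}$ norm. As $g-f$ is orthogonal to $f-Rf$, we obtain from \eqref{eq:gap}, \eqref{eq:div} and~\eqref{eq:size} that
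\begin{equation}\label{eq:end}
\delta\|f\|^2\leq\langle g,f-Rf\rangle=\langle g,-\partial_tz+\nabla_x^\star Z\rangle\leq N\|f\|\,\|\nabla_{t,x}g\|_{\rH^{-1}} .
\end{equation}
Letting $n\to\infty$ gives $\|g\|\leq(N/\delta)\|\nabla_{t,x}g\|_{\rH^{-1}}$, which is Theorem~\ref{thm:lions}.\qed

\begin{remark}
The same field also gives the accelerated rate of~\cite{CLW,FLL}. Let $\V=\R^d$ and $\nabla^2\phi\geq-\kappa\,\mathrm{Id}$, assume both Poincar\'e inequalities, and take $\tau=4/\sqrt{c_\phi}$, so that $\delta=1/2$. For $g=\Pi h$, use~\eqref{eq:key} in place of the last inequality of~\eqref{eq:end}; it extends to $(z,Z)$ by the same approximation. With \eqref{eq:zb}, \eqref{eq:Z} and Wirtinger's inequality, we find
\[
\|\Pi h\|\leq C\left(1+\frac{\xi+\sqrt\kappa}{\sqrt{c_\phi}}\right)\|\nabla_vh\| .
\]
The argument of Section~\ref{ss:proofmain} then yields the rate $c\,\xi c_\phi/(\xi+\sqrt{c_\phi}+\sqrt\kappa)^2$, where $C$ and $c>0$ depend only on~$c_\psi$. For convex~$\phi$ and $\xi=\sqrt{c_\phi}$, this is of order~$\sqrt{c_\phi}$, whether or not the momenta are Gaussian.
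\end{remark}

\end{document}
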